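# Cluster singularity with diffusion: the selection of the cluster size in globally coupled Stuart-Landau media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ensembles of mean-coupled Stuart-Landau oscillators possess many coexisting 2-cluster states, which emanate from a codimension-2 point known as the cluster singularity. Simulations indicate that weak diffusion leaves only one of these states, but it has remained open which one. Here, we derive the unfolding of the cluster singularity in a one-dimensional medium with weak diffusion, with proofs for the untruncated equation. If the shear exceeds $1/\sqrt3$ in modulus, at most one nonuniform rotating wave near the singularity is stable, up to symmetry. It consists of two clusters separated by a standing front, and we calculate its region of existence, its cluster size and its relaxation rate. For smaller shear, no such wave is stable. To lowest order, the selected state minimizes a potential. At the next order, it depends on the phase of the diffusion constant, however small its modulus.

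> *Identical oscillators that feel only their common mean can split into two groups, and a whole range of group sizes is stable at the same parameter values. If the oscillators are also coupled to their neighbors, the groups become domains, and the wall between them can move. A moving wall transfers oscillators from one group to the other and thereby changes the mean field that drives it. We prove that, close to the point where the clusters are born, this feedback singles out one group size, and we determine that size.*

Kemeth, Haugland and Krischer [1] found that the bifurcations of all 2-cluster states of mean-coupled Stuart-Landau oscillators meet in one point, the cluster singularity. They described its unfolding by numerical continuation. Later work derived the bifurcation curves for the cubic truncation of the center-manifold dynamics [2], analyzed the gradient structure of this truncation [3], and found an analogous point for modulated clusters [4]. All these results concern ensembles without local coupling.

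Ref. [1] also reports that the multistability seems to disappear under weak diffusion, and leaves open what distinguishes the remaining state. Ref. [2] asks whether some cluster distribution minimizes the potential, and what its role would be.

Clusters in globally coupled media have a long history [5], and the idea that a motionless interface fixes a domain size is not new. Closest to the present work, Kobayashi and Kori [6] obtained a unique population ratio from a formal interface analysis of a phase model with designed feedback. The same mechanism governs phase separation at fixed mass [7,8] and wave pinning [9], for which rigorous stability results exist [10]. Those results rest on a scalar bistable variable and a conserved mass. The Stuart-Landau medium has neither.

In this paper, we classify the stable rotating waves of the medium near the singularity (Theorem in Sec. IV). We first reduce the steady problem to a planar system, a step known in formal terms from nascent optical bistability [11]. We then construct a state with a single standing front and determine its spectrum, following the strategy for singular eigenvalue problems of Ref. [12]. Finally, we show that all other nonuniform waves are unstable, using in part a symmetry idea from shadow systems [13]. Proofs of the lemmas are given in the appendices.

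## I. Globally coupled Stuart-Landau media

We consider

$$\partial_tW=W-b|W|^2W+d\,\partial_x^2W+\kappa(\langle W\rangle-W) \tag{1}$$

on $0\le x\le1$ with no-flux boundaries. Here, $b=1+ic_2$, $\kappa=\alpha+i\beta$, $d=|d|\sigma$, and $\langle\cdot\rangle$ is the spatial mean.

The two cluster singularities of Ref. [1] are $\kappa=be^{\mp2\pi i/3}$. Complex conjugation exchanges them and reverses $c_2$, so it suffices to treat the first one for all real $c_2$. We put

$$\eta=e^{i\pi/3},\quad \kappa_*=-\eta b,\quad \alpha_*=\operatorname{Re}\kappa_*=\frac{\sqrt3c_2-1}{2},\quad g=\frac\eta b=g_1+ig_2,\quad \sigma g=D+iE. \tag{2}$$

Then $|b|^2g_1=1+\alpha_*$ and $\sqrt3|b|^2g_2=1-\alpha_*$. Throughout, $c_2$ and $\sigma$ are fixed and satisfy

$$\alpha_*>-1,\qquad \alpha_*\neq0,\qquad \operatorname{Re}\sigma>0,\qquad D>0. \tag{3}$$

The first condition says that the noncritical transverse eigenvalue $-2(1+\alpha_*)$ of the synchronized solution is negative. The last one excludes an instability of this solution at finite wave numbers, and it is automatic for real $d>0$.

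As unfolding parameters we use the real numbers $\Lambda$ and $P$ defined by

$$\frac b\kappa=-\frac{1+\Lambda}{2}+i\frac{\sqrt3}{2}(1+2P). \tag{4}$$

The singularity is at $\Lambda=P=0$. Since $-|\kappa|^2\Lambda=\alpha^2+\beta^2+2\alpha+2\beta c_2$, the Benjamin-Feir curve is $\Lambda=0$.

A *rotating wave* is a solution $W=e^{i\Omega t}w(x)$. It is *$r$-close to synchrony* if $\sup|w-1|<r$ after a phase shift. We call it *stable* if its linearization in the corotating frame has a simple eigenvalue $0$, due to phase shifts, and otherwise only eigenvalues with negative real part. This implies orbital asymptotic stability [14]. We call it *unstable* if some eigenvalue has positive real part.

All oscillators in such a wave feel the same forcing. We normalize it by writing $\kappa\langle w\rangle=\kappa_*s^3e^{i\theta}$ with $s>0$, and set

$$w=se^{i\theta}\big(1+\bar\eta\varphi(y)\big),\qquad y=\frac{sx}{\sqrt{|d|}},\qquad \frac{1-\kappa-i\Omega}{bs^2}=1+\eta-\eta\mu,$$

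with $\varphi=u+ih$ and $\mu=\mu_0+i\nu/\sqrt3$. On an interval of length $T=s/\sqrt{|d|}$, Eq. (1) becomes

$$\sigma g\varphi''+\mathcal N(\varphi,\mu)=0, \tag{5}$$

$$\mathcal N=-2ih+\mu(1+\bar\eta\varphi)+2h^2-i(\sqrt3u^2+2uh+\sqrt3h^2)-\eta|\varphi|^2\varphi. \tag{6}$$

Let $m=m_1+im_2=\langle\varphi\rangle$ and $S=s^{-2}$. The normalization reads $\kappa S=\kappa_*/(1+\bar\eta m)$. Together with the definition of $\mu$, it gives the exact self-consistency conditions

$$S=1+\operatorname{Re}\Big[b\Big(\frac{m}{1+\bar\eta m}-\eta\mu\Big)\Big],\quad 1+\Lambda=S(1-m_1+\sqrt3m_2),\quad 1+2P=S\Big(1+m_1+\frac{m_2}{\sqrt3}\Big). \tag{7}$$

Conversely, each small no-flux solution of Eq. (5) yields a rotating wave, with $\kappa$ given by Eq. (7) and $|d|=1/(ST^2)$.

If the wave is $r$-close to synchrony and $|\kappa-\kappa_*|<r$, then $\varphi=O(r)$, and averaging Eq. (5) gives $\mu=O(r)$. Extending $\varphi$ to $\mathbb R$ by reflection and interpolating between $\varphi$ and $\varphi''$ gives $\varphi'=O(r)$, whatever the value of $|d|$.

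## II. Standing fronts and 2-cluster states

At $\mu=0$, the linearization of Eq. (5) has a double zero eigenvalue, with center space $h=h'=0$, and the real eigenvalues $\pm\sqrt{2D}/|g|$. By the reversible center manifold theorem [15], all solutions that remain small on $\mathbb R$ obey

$$h=H(u,u',\mu),\qquad u''=G(u,u',\mu), \tag{8}$$

where $H$ and $G$ are even in $u'$ and have any prescribed finite smoothness. We give $u,u',\nu,\mu_0$ the weights $1,2,2,3$ and write $O_k$ for terms of weight at least $k$. Appendix A shows that $h=(\nu-3u^2)/(2\sqrt3)+O_3$ and

$$Du''+\mu_0+\tfrac12u(\nu-u^2)+\tfrac12\mu_0u+\tfrac1{12}(\nu-3u^2)^2+\tfrac{\sqrt3}2E(u^2)''=O_5. \tag{9}$$

The function $F(u)=G(u,0,\mu)$ has $F'''>0$. It is negative at the left end of the neighborhood considered and positive at the right end. A nonconstant no-flux solution has $F>0$ at its minimum and $F<0$ at its maximum. Hence $F$ has three simple zeros $u_-<u_0<u_+$, and $u$ oscillates around the center $u_0$, between the saddles $u_\pm$. By reversibility, the solution consists of $n\ge1$ congruent monotone pieces.

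In linear problems we identify $\mathbb C$ with $\mathbb R^2$, so that $g,\sigma,\eta,i$ act as real matrices. At a small equilibrium with Jacobian $J=\mathcal N_\varphi$, the matrix $g^{-1}J-\sigma k^2$ describes perturbations with wave number $k$ at fixed forcing. Its trace is negative by Eq. (3), and

$$\det(g^{-1}J-\sigma k^2)=(k^2+F'(u))(k^2+q),\qquad q\approx2D/|g|^2>0. \tag{10}$$

The saddles are therefore stable for all real $k$. For the synchronized solution, the determinant at $k=0$ equals $-S^2|\kappa|^2\Lambda$.

**Lemma 1 (standing front).** *A small solution of Eq. (5) connects the two saddles if and only if $\mu$ lies on a curve*

$$\nu=A^2,\qquad \mu_0=-\tfrac1{15}\big(1+\sqrt3E/D\big)A^4+O(A^5),\qquad A>0. \tag{11}$$

*The front is $u=AU(Ay)+O(A^2)$ with $U(Y)=\tanh(Y/(2\sqrt D))$. With $a=(4-\sqrt3E/D)/15$, its plateaus $\varphi_\pm=u_\pm+ih_\pm$ satisfy*

$$u_\pm=\pm A+aA^2+O(A^3),\qquad \sqrt3h_\pm=-A^2\pm\tfrac12(1-6a)A^3+O(A^4). \tag{12}$$

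Let the plateau $\varphi_+$, which has the larger amplitude, fill a fraction $\epsilon$ of the medium, and write $\delta=2\epsilon-1$. Inserting Eq. (11) and $m=\epsilon\varphi_++(1-\epsilon)\varphi_-$ into Eq. (7) defines a map $(A,\delta)\mapsto\kappa$. To invert it, we introduce

$$\rho=\sqrt{\frac{\Lambda+(\alpha_*+2)P^2}{\alpha_*}},\qquad \tau=\frac P\rho,\qquad \Sigma(\tau)=\alpha_*(1-\tau^2)+\tau^2. \tag{13}$$

**Lemma 2 (cluster size).** *For small $A>0$ and $|\delta|\le1$, this map is a diffeomorphism onto its image. Near $\kappa_*$, the image of $|\delta|<1$ is the region $\mathcal C=\{\alpha_*(\Lambda-\Lambda_M(P))>0\}$, bounded by a curve*

$$\Lambda_M(P)=-2P^2+\tfrac2{15}\big(6+\sqrt3E/D\big)P^3+O(P^4). \tag{14}$$

*In $\mathcal C$ we have $A=\rho+O(\rho^2)$ and*

$$2\epsilon-1=\tau-\frac\rho{\alpha_*}\left[\frac{9-\sqrt3E/D}{15}\Sigma(\tau)-\tau^2+\frac{1-\tau^2}2\big(\alpha_*^2(1-\tau^2)+\tau^2\big)\right]+O(\rho^2). \tag{15}$$

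**Lemma 3 (monotone states).**

*(a) For $\kappa\in\mathcal C$ and small $|d|$, there is a monotone rotating wave, called the front state. As $d\to0$, it converges to the two plateaus of Lemma 2, and the fraction of the medium with $u>0$ is $\epsilon+O(\sqrt{|d|})$.*

*(b) Fix $\kappa$ near $\kappa_*$ with $\Lambda\ne0,\Lambda_M(P)$. Consider a sequence of nonuniform waves with $n=1$ that are $r$-close to synchrony, with $d\to0$. Up to symmetry, a subsequence either consists of front states or converges uniformly in $y$ to one half of a homoclinic orbit to a saddle.*

## III. Stability of 2-cluster states

With time measured in units of $s^{-2}$, a perturbation $\chi e^{\lambda t}$ of $\varphi$ satisfies

$$\lambda g\chi=\mathcal L\chi+\frac{\langle\chi\rangle}{\eta+m},\qquad \mathcal L=\sigma g\,\partial_y^2+\mathcal N_\varphi(\varphi,\mu). \tag{16}$$

The phase mode is $\chi=i(\eta+\varphi)$. At fixed forcing, the front is stable apart from its translation mode. The mean field shifts the corresponding eigenvalue by an amount of order $1/T$, and the sign of this shift decides the stability.

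**Lemma 4 (front state).** *Let $\kappa\in\mathcal C$ be near $\kappa_*$ and let $|d|$ be small. If $\alpha_*<0$, the front state is unstable. If $\alpha_*>0$, it is stable, and its leading nonzero eigenvalue in the original time is*

$$\lambda_c=-\frac{6\alpha_*\rho}{g_1\Sigma(\tau)}\sqrt{D|d|}\,\big(1+O(\rho)+o(1)\big),\qquad d\to0. \tag{17}$$

**Lemma 5 (other states).** *For small $r$ and $\kappa$ near $\kappa_*$, every wave with $n\geq2$ that is $r$-close to synchrony is unstable, for every $d\ne0$ with phase $\sigma$. Waves that converge to half a homoclinic orbit, as in Lemma 3(b), are unstable for small $|d|$.*

## IV. Unfolding of the cluster singularity

**Theorem.** *Assume Eq. (3). There are $r>0$ and a neighborhood of $\kappa_*$ with the following property. Let $\kappa$ lie in this neighborhood, with $\Lambda\neq0$ and $\Lambda\ne\Lambda_M(P)$, and let $|d|>0$ be sufficiently small, depending on $\kappa$. Up to phase shifts and the reflection $x\to1-x$, the stable rotating waves of Eq. (1) that are $r$-close to synchrony are exactly these:*

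| Region | $\alpha_*>0$, that is, $c_2>1/\sqrt3$ | $\alpha_*<0$, that is, $\lvert c_2\rvert<1/\sqrt3$ |
|---|---|---|
| $\Lambda<\Lambda_M(P)$ | synchronized solution | synchronized solution |
| $\Lambda_M(P)<\Lambda<0$ | synchronized solution and front state | synchronized solution |
| $\Lambda>0$ | front state | none |

*All other waves that are $r$-close to synchrony are unstable. The cluster size of the front state is given by Eq. (15), up to $O(\sqrt{|d|})$, and its relaxation rate by Eq. (17).*

*Proof.* We choose $r$ so small that the lemmas apply to all $r$-close waves. We then choose the neighborhood so small that the front states are $r$-close.

The only uniform wave in question is the synchronized one. Its uniform mode has the eigenvalues $0$ and $-2$, and its other modes have zero mean. By Eq. (10), it is stable for $\Lambda<0$, and unstable for $\Lambda>0$ and small $|d|$. The front state is covered by Lemmas 3(a) and 4.

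Suppose that, along a sequence $d\to0$, there were further waves that are not unstable. They have $n=1$ by Lemma 5. By Lemma 3(b), a subsequence converges to half a homoclinic orbit, which contradicts Lemma 5. ∎

The Theorem has several consequences.

*Loss of multistability.* For $\alpha_*>0$, the two plateaus form a stable 2-cluster state of the ensemble without diffusion, by Eq. (10) and Step 4 of Appendix C. By the implicit function theorem, stable 2-cluster states then exist for an open interval of fractions. Their number in an ensemble of $N$ oscillators thus grows in proportion to $N$, whereas the medium retains one. For $\alpha_*<0$, the same argument gives stable states of the ensemble when $|\delta|$ is close to $1$, and the medium retains none.

*The transition to synchrony.* Let $\alpha_*>0$. Along an arc around the singularity within $\mathcal C$, the fraction $\epsilon$ runs continuously from $0$ to $1$. This single branch replaces the two hysteretic staircases of Ref. [1]. Bistability with the synchronized solution remains in the strip $\Lambda_M<\Lambda<0$. This strip is narrower than the range of cluster states in the ensemble, whose outermost saddle-node curve [1] is $\Lambda=-\frac94P^2+O(P^3)$ in our coordinates.

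*What distinguishes the selected state.* To lowest order, Eq. (7) gives $\langle u\rangle=P$ and $\nu=\alpha_*\rho^2+(1-\alpha_*)\langle u^2\rangle$. The terms of weight three in Eq. (9), without the derivative, then form the Euler-Lagrange equation of

$$\mathcal V=\big\langle(u^2-\langle u^2\rangle)^2\big\rangle+\alpha_*\big(\langle u^2\rangle-\rho^2\big)^2 \tag{18}$$

under the constraint $\langle u\rangle=P$. This is the gradient structure found in Ref. [3]. For $\alpha_*>0$ and $|\tau|<1$, the minimizers have $u=\pm\rho$ and $2\epsilon-1=\tau$. To lowest order, diffusion therefore selects the distribution of minimal potential, which answers the question of Ref. [2].

Beyond this order, no criterion based on the ensemble alone can be correct. Indeed, Eq. (15) contains $E/D=\tan(\arg d+\pi/3-\arg b)$ with a nonzero coefficient. The selected state thus depends on $\arg d$ even in the limit $|d|\to0$.

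## V. Conclusion

We have determined how the cluster singularity unfolds in a weakly diffusive medium. The standing-front condition selects one of the many 2-cluster states. This state is stable precisely if the singularity lies at $\alpha_*>0$, and all other nonuniform rotating waves nearby are unstable.

The result is local in parameter and phase space, and it concerns one spatial dimension. It classifies rotating waves, but it does not show that the front state attracts almost all initial conditions, as the simulations of Ref. [1] suggest. This question remains open, as do the degenerate case $\alpha_*=0$ and the fate of the front at the Hopf bifurcations farther from the singularity [4].

## Appendix A: Expansions

The real and imaginary parts of Eq. (5) are

$$Du''-Eh''+\mu_0+\operatorname{Re}(\bar\eta\mu\varphi)+2h^2-\tfrac12|\varphi|^2(u-\sqrt3h)=0, \tag{A1}$$

$$Eu''+Dh''-2h+\tfrac{\nu}{\sqrt3}+\operatorname{Im}(\bar\eta\mu\varphi)-\sqrt3u^2-2uh-\sqrt3h^2-\tfrac12|\varphi|^2(\sqrt3u+h)=0. \tag{A2}$$

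Both $H$ and $G$ have weight at least two, so $h''=O_3$. Eq. (A1) then gives $G=O_3$, and hence $h''=O_4$. Now Eq. (A2) gives $h=(\nu-3u^2)/(2\sqrt3)+O_3$. The terms of weight four in Eq. (A1) are

$$-Eh''+\tfrac12\mu_0u+h\Big(2h-\frac{\nu-3u^2}{2\sqrt3}\Big),$$

which yields Eq. (9).

**Proof of Lemma 1.** Put $A=\max(|\nu|^{1/2},|\mu_0|^{1/3})$. The zeros of $F$ are $O(A)$. Along a connection, $d(u'^2)/du=2G=O(A^3+u'^2)$, so $u'=O(A^2)$. With $u=A\hat u(Ay)$, $\nu=A^2\hat\nu$ and $\mu_0=A^3\hat\mu$, Eq. (9) becomes

$$D\hat u''+\hat\mu+\tfrac12\hat u(\hat\nu-\hat u^2)=O(A).$$

Multiplying by $\hat u'$ and integrating shows that the cubic satisfies the equal-area rule up to $O(A)$. As $A\to0$, its middle root must therefore approach the midpoint of the outer ones. The roots sum to zero, so $\hat\mu\to0$ and $\hat\nu=1$.

The mismatch of $\hat u'^2$ between the two separatrices at $\hat u=0$ is a smooth function of $(\hat\mu,A)$. At $A=0$ it is a nonzero multiple of the area integral, which has a simple zero at $\hat\mu=0$. The implicit function theorem gives a unique curve of connections, with $\hat u=U+O(A)$.

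Next, we multiply Eq. (9) by $u'$ and integrate over the front. We use $\int(u^2)''u'\,dy=\int u'^2du$ and, to leading order, $u'=(A^2-u^2)/(2\sqrt D)$. The result is

$$2A\mu_0+\frac2{15}A^5+\frac{2\sqrt3E}{15D}A^5=O(A^6),$$

which is Eq. (11). At the plateaus, Eq. (9) gives $A^2(u_\pm\mp A)=\mu_0+A^4/3+O(A^5)$. Eq. (A2) gives $2h=(A^2-3u^2)/\sqrt3+A^2u/(2\sqrt3)-2uh-\sqrt3u^3/2+O(A^4)$. These imply Eq. (12). ∎

**Proof of Lemma 2.** By Eq. (12),

$$m_1=\delta A+aA^2+O(A^3),\qquad \tilde m:=\sqrt3m_2=-A^2+\tfrac12(1-6a)\delta A^3+O(A^4).$$

Using $c_2=(2\alpha_*+1)/\sqrt3$ in Eq. (7), we find

$$S=1+m_1+\tfrac13\big[(\alpha_*+2)A^2-(2\alpha_*+1)\tilde m\big]-(\alpha_*+1)m_1^2+\tfrac23(\alpha_*-1)m_1\tilde m+\alpha_*m_1^3+O(A^4),$$

and hence

$$P=m_1+\tfrac12\alpha_*(A^2-m_1^2)+\tfrac13A^2+O(A^3),$$

$$\Lambda=\alpha_*A^2-(\alpha_*+2)m_1^2-m_1\big[(2\alpha_*+1)(A^2-m_1^2)+2a(1-\alpha_*)A^2\big]+O(A^4).$$

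Eq. (13) then gives

$$\rho=A+\frac{\delta A^2}{2\alpha_*}\Big[(\alpha_*^2-1)(1-\delta^2)+\tfrac23(\alpha_*+2)-2a(1-\alpha_*)\Big]+O(A^3),$$

$$\tau=\delta+\frac A{\alpha_*}\Big[(a+\tfrac13)\Sigma(\delta)-\delta^2+\tfrac12(1-\delta^2)\big(\alpha_*^2(1-\delta^2)+\delta^2\big)\Big]+O(A^2).$$

These functions are smooth up to $A=0$. On $0\le A\le A_0$, $|\delta|\le2$, with $A$ and $\rho$ measured in units of $A_0$, the map $(A,\delta)\mapsto(\rho,\tau)$ differs from the identity by $O(A_0)$ in $C^1$. It is therefore a diffeomorphism for small $A_0$, and its inverse is Eq. (15).

The curves $\delta=\pm1$ are graphs over $\pm P>0$, on which $\Lambda=-2P^2+(\frac43-2a)P^3+O(P^4)$. This is Eq. (14). Finally, $|\tau|<1$ is equivalent to $\alpha_*(\Lambda+2P^2)>0$, which identifies the side on which $\mathcal C$ lies. ∎

## Appendix B: Monotone states

Below, $\gamma$ denotes small positive constants that may depend on $\kappa$.

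We use the following planar case of Shilnikov's boundary value problem [16]. Let a branch of the stable manifold of a hyperbolic saddle of Eq. (8) cross $u=0$ transversally. For each large $\ell$, exactly one solution on $[0,\ell]$ stays near this branch and satisfies $u(0)=0$, $u'(\ell)=0$. It differs from the solution on the stable manifold by $O(e^{-\gamma\ell})$ in $C^1$. The same bound holds for the first derivatives of this difference with respect to $\ell$ and $\mu$.

**Proof of Lemma 3(a).** We apply this to $u_+$ on $[0,\epsilon T]$ and, with $y$ reversed, to $u_-$ on $[-(1-\epsilon)T,0]$, where $T=(S|d|)^{-1/2}$. The two pieces form a rotating wave if their slopes agree at $y=0$ and Eq. (7) holds. These are four equations for $(\mu_0,\nu,\epsilon,S)$.

In $C^1$ with respect to these unknowns, the slope mismatch is exponentially close to that of the separatrices, and

$$m=\epsilon\varphi_+(\mu)+(1-\epsilon)\varphi_-(\mu)+O(1/T).$$

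By Lemmas 1 and 2, the limiting system has a nondegenerate solution. The implicit function theorem gives a locally unique solution at distance $O(1/T)$ from it. Since the mismatch of the separatrices is $O(e^{-\gamma T})$ there, $\varphi$ and $\mu$ are exponentially close to those of the exact front with the same $\nu$. ∎

**Proof of Lemma 3(b).** We may assume that $u$ increases and that $\mu$, the three zeros of $F$ and the two extreme values of $u$ converge.

Suppose first that two zeros merge, say $u_-=u_0$ in the limit. The minimum of $u$ tends to this point, and $F<0$ between it and $u_+$. The limit of $u'^2$ starts at zero and satisfies $d(u'^2)/du\le2F+Cu'^2$. As it cannot become negative, the maximum tends to the same point. Thus $\varphi$ converges uniformly to a degenerate equilibrium. By Eq. (7), this is the synchronized solution for $\kappa$, and Eq. (10) gives $\Lambda=0$. This case is excluded.

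The zeros therefore remain simple. Since $T\to\infty$, at least one extreme value tends to a saddle. If exactly one does, the limit is half a homoclinic orbit, and monotonicity makes the convergence uniform.

If both do, the limit is a front of Lemma 1. Along a subsequence, the fraction with $u>0$ converges to some $\epsilon\in[0,1]$, and Eq. (7) passes to the limit. By Lemma 2 and $\Lambda\ne\Lambda_M$, we have $\kappa\in\mathcal C$, and $(A,2\epsilon-1)$ is its unique preimage. Local uniqueness in part (a) shows that the waves are front states. ∎

## Appendix C: Spectrum of the front state

We prove Lemma 4 in four steps. The real $L^2$ pairing is denoted by $(\cdot,\cdot)$.

**Step 1: The front on the line.** We show that the spectrum of $g^{-1}\mathcal L$ in $\operatorname{Re}\lambda\ge0$ consists of the simple eigenvalue $0$. By Eq. (10), $\lambda g-\mathcal L$ is Fredholm of index zero in this half plane [14]. Eq. (6) gives $\mathcal N_\varphi=-\operatorname{diag}(A^2,2)+B$, with $V=\frac32(1-U^2)$ and

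$$B_{11}=A^2V(Ay)+O(A^3),\quad B_{12}=O(A^2),\quad B_{21}=-2\sqrt3AU(Ay)+O(A^2),\quad B_{22}=O(A).$$

Consider the symbol $Q=\lambda g+\sigma gk^2+\operatorname{diag}(A^2,2)$. With $n_1=g_1\lambda+Dk^2$ and $n_2=g_2\lambda+Ek^2$, its determinant is $(n_1+A^2)(n_1+2)+n_2^2$. Uniformly for $\operatorname{Re}\lambda\ge0$, real $k$ and small $A$,

$$Q^{-1}=\operatorname{diag}\big((n_1+A^2)^{-1},0\big)+O(1). \tag{C1}$$

For small $|\lambda|+k^2$, this holds because $|n_1+A^2|$ is comparable to $|\lambda|+k^2+A^2$. Elsewhere, $Q^{-1}$ is bounded. Indeed, for $A=0$ the determinant equals

$$|g|^2\big[\lambda^2+2(1+\alpha_*+k^2\operatorname{Re}\sigma)\lambda+k^4\big]+2Dk^2,$$

which vanishes only at $\lambda=k=0$ and grows like $(|\lambda|+k^2)^2$.

An eigenfunction satisfies $\chi=Q^{-1}B\chi$. In $L^2$, with $Y=Ay$ and $\hat\lambda=\lambda/A^2$, this gives

$$\chi_2=O(A)\|\chi_1\|,\qquad \chi_1=(g_1\hat\lambda+1-D\partial_Y^2)^{-1}V\chi_1+O(A)\|\chi_1\|. \tag{C2}$$

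The operator on the right is compact, and it is small for large $|\hat\lambda|$. As $A\to0$, normalized eigenfunctions therefore accumulate at eigenfunctions of $D\partial_Y^2-1+V$ whose eigenvalues have nonnegative real part. This self-adjoint operator annihilates $U'>0$, so $0$ is its largest eigenvalue and is simple. Every eigenfunction is thus close to a multiple of $(U',0)$.

Since $\mathcal L\varphi'=0$, the adjoint has a null function $e^\dagger$. The transposed equation gives $e_2^\dagger=O(A^2)\|e_1^\dagger\|$, and then the second relation in Eq. (C2) for $e_1^\dagger$ with $\hat\lambda=0$. Eq. (C1) persists for $\operatorname{Im}k=\pm\gamma_0A$ with a small constant $\gamma_0$. These estimates therefore also hold with the weight $e^{\gamma_0|Y|}$, and hence in $L^1$. In both norms,

$$e^\dagger\propto\big(U'+O(A),\,O(A^2)\big). \tag{C3}$$

Consequently, $(e^\dagger,g\chi)\ne0$ for every eigenfunction $\chi$ with $\operatorname{Re}\lambda\geq0$. As $\lambda(e^\dagger,g\chi)=0$, we get $\lambda=0$. The same inequality excludes a second null function and a Jordan chain. We normalize $(e^\dagger,g\varphi')=1$.

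**Step 2: Long intervals.** Let solutions on growing intervals converge uniformly to a front on $\mathbb R$, or to half a homoclinic orbit on $[0,\infty)$. Let $\Pi$ be zero, or a rank-one operator that converges in norm. Take a compact set of $\lambda$ on which the limit of $\lambda-g^{-1}\mathcal L+\Pi$ is invertible. Then

$$R(\lambda)=(\lambda-g^{-1}\mathcal L+\Pi)^{-1}$$

is bounded in $L^2$, uniformly on this set and for large $T$.

Otherwise, there would be normalized approximate null functions, which are bounded in $H^2$. We split them with a partition of unity whose transition zones widen and move to infinity, so that the commutators tend to zero. The inner piece is an approximate null function of the limit operator. After reflection at the boundary, each outer piece is one of a constant-coefficient plateau operator. These operators are invertible, because their spectra belong to the essential spectrum of the limit operator. All pieces therefore tend to zero, a contradiction. As the resolvent on a finite interval is compact, the lower bound implies invertibility.

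Now let $f$ equal constants $f_\pm$ on the plateaus, up to $o(\sqrt T)$ in $L^2$. Using a smoothed step function as an approximate solution, we obtain

$$\langle Rg^{-1}f\rangle\to\epsilon\chi_++(1-\epsilon)\chi_-,\qquad (\lambda g-J_\pm)\chi_\pm=f_\pm, \tag{C4}$$

where $J_\pm=\mathcal N_\varphi(\varphi_\pm,\mu)$. For half a homoclinic orbit, only one plateau contributes.

**Step 3: Reduction to three equations.** Modulo the phase mode, each perturbation has a unique representative with $\langle\chi\rangle=p(\eta+m)$, where $p$ is a scalar. With one copy of the eigenvalue $0$ removed, Eq. (16) thus becomes

$$(\lambda g-\mathcal L)\chi=f:=p-i\omega g(\eta+\varphi),\qquad \langle\chi\rangle=p(\eta+m), \tag{C5}$$

with a further scalar unknown $\omega$. The eigenvalues with $\operatorname{Re}\lambda\ge-1$ are bounded uniformly in $T$, since the problem is a bounded perturbation of $\sigma\partial_y^2$.

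Let $e=\varphi'$ and $e^\dagger$ belong to the exact front with the same $\nu$, cut off near the boundaries and normalized as above. Put $\Pi\chi=e\,(e^\dagger,g\chi)$. By Appendix B, $\mathcal Le$ and $\mathcal L^*e^\dagger$ are $O(e^{-\gamma T})$. By Steps 1 and 2, $R(\lambda)$ is uniformly bounded on the relevant bounded part of $\operatorname{Re}\lambda\ge-\gamma$. Up to exponentially small errors,

$$R\,e=\frac e{\lambda+1},\qquad (e^\dagger,gRg^{-1}f)=\frac{(e^\dagger,f)}{\lambda+1}.$$

Define $\xi$ by $(e^\dagger,g\chi)=(\lambda+1)T\xi$. Then $\chi=Rg^{-1}f+(\lambda+1)T\xi R\,e$, and Eq. (C5) is equivalent to

$$\epsilon\chi_++(1-\epsilon)\chi_-+\xi(\varphi_+-\varphi_-)-p(\eta+m)=o(1), \tag{C6}$$

$$\lambda(\lambda+1)T\xi-(e^\dagger,f)=o(1). \tag{C7}$$

Here, $o(1)$ stands for linear forms in $(p,\omega,\xi)$ whose coefficients are analytic in $\lambda$ and tend to zero uniformly as $T\to\infty$. The eigenvalues are therefore the zeros of a $3\times3$ determinant

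$$\mathcal D_T(\lambda)=\lambda(\lambda+1)T\big(\Delta(\lambda)+o(1)\big)+\Gamma(\lambda)+o(1), \tag{C8}$$

where $\Delta$ and $\Gamma$ do not depend on $T$. The function $\Delta$ is the determinant of Eq. (C6) with $\xi=0$. Its zeros are thus longitudinal eigenvalues of the 2-cluster state without diffusion.

**Step 4: Evaluation for small $A$.** We scale

$$\chi_\pm=(AX_\pm,A^2Z_\pm),\quad p+\omega\operatorname{Im}(g\eta)=A^3\hat p,\quad \omega=\sqrt3|b|^2A^2\hat\omega,\quad \lambda=A^2\hat\lambda,$$

and use $|b|^2g\eta=\alpha_*+i(\alpha_*+2)/\sqrt3$. For bounded $\hat\lambda$, and up to $O(A)$, the plateau equations in Eq. (C4) and the limit of Eq. (C6) read

$$(1+g_1\hat\lambda)X_\pm=\hat p\pm(1-\alpha_*)\hat\omega,\qquad Z_\pm=\mp\sqrt3X_\pm-\tfrac{\sqrt3}2\alpha_*\hat\omega,$$

$$\epsilon X_++(1-\epsilon)X_-+2\xi=0,\qquad \epsilon Z_++(1-\epsilon)Z_-=-\tfrac{\sqrt3}2(\alpha_*+2)\hat\omega.$$

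Eliminating $X_\pm$ and $Z_\pm$ gives

$$\frac{\hat p+\delta(1-\alpha_*)\hat\omega}{1+g_1\hat\lambda}+2\xi=0,\qquad \frac{\delta\hat p-(\alpha_*+g_1\hat\lambda)\hat\omega}{1+g_1\hat\lambda}=0.$$

Eq. (C3), together with $\int UU'=0$ and $\int U'^2=2/(3\sqrt D)$, yields

$$(e^\dagger,f)=\frac{3\sqrt DA}{g_1}\big(\hat p+O(A)(|\hat p|+|\hat\omega|)\big).$$

After division of $\mathcal D_T$ by a nonzero constant, we obtain, for bounded $\hat\lambda\ge0$,

$$\Delta(A^2\hat\lambda)=\frac{g_1\hat\lambda+\Sigma(\delta)}{(1+g_1\hat\lambda)^2}+O(A),\qquad \Gamma(0)=\frac{6\sqrt DA}{g_1}\big(\alpha_*+O(A)\big). \tag{C9}$$

At $A=0$, the three longitudinal eigenvalues are $-2$, $-2(1+\alpha_*)$ and $0$. For $\xi=0$, the scaled system before elimination has a determinant proportional to $g_1\hat\lambda+\Sigma(\delta)+O(A)$. The third eigenvalue is therefore $-A^2(\Sigma(\delta)+O(A))/g_1$.

If $\alpha_*>0$, then $\Sigma(\delta)\ge\min(\alpha_*,1)>0$, so $\Delta$ has no zero in $\operatorname{Re}\lambda\ge-\gamma$. By Hurwitz's theorem, $\mathcal D_T$ has exactly one zero there. It tends to $0$ and satisfies $T\lambda\to-\Gamma(0)/\Delta(0)<0$. This proves stability, and Eq. (17) follows from $s=1+O(A)$.

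If $\alpha_*<0$, then $\mathcal D_T(0)<0$ for large $T$. At $g_1\hat\lambda=1-\alpha_*$ we have $\Delta>0$, because $\Sigma(\delta)\ge\alpha_*$, and so $\mathcal D_T>0$ there for large $T$. Hence there is a positive eigenvalue. ∎

## Appendix D: Unstable states

We prove Lemma 5. Extend $\varphi$ to $\mathbb R$ by reflection, and regard $(\lambda g-\mathcal L)\chi=0$, with real $0\le\lambda\le\lambda_0$, as a first-order system in four variables. For small $\lambda_0$ and $r$, it is a small perturbation of the linearization of Eq. (5) at the origin.

By the roughness of exponential dichotomies [17], its solutions that grow at most at a fixed small exponential rate form a two-dimensional space. This space depends continuously on $\lambda$ and inherits the symmetries of $\varphi$. Its elements are determined by $(\chi_1,\chi_1')$ at any one point, so

$$\chi_1''=q_1(y,\lambda)\chi_1'+q_0(y,\lambda)\chi_1.$$

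For $\varphi=\mu=0$, we have $q_0=g_1\lambda/D+O(\lambda^2)$. We fix first $\lambda_0$ and then $r$ such that $q_0(y,\lambda_0)>0$ for all $y$.

The angle defined by $(\chi_1,\chi_1')\propto(\cos\vartheta,-\sin\vartheta)$ obeys

$$\vartheta'=\sin^2\vartheta+q_1\sin\vartheta\cos\vartheta-q_0\cos^2\vartheta.$$

For $\lambda=\lambda_0$, the interval $[-\pi/2,0]$ is forward invariant and $(0,\pi/2)$ is backward invariant. A solution with $\vartheta(0)=0$ is even.

**Waves with $n\ge2$.** The period is $T_n=2T/n$. Let $M(\lambda)$ be the $2\times2$ monodromy matrix, which has determinant $1$ by reversibility.

At $\lambda=0$, the angle of the solution $\pm\varphi'$ runs from $-\pi/2$ to $3\pi/2$ in one period. The even solution therefore has $\vartheta(T_n)>3\pi/2$ at $\lambda=0$, whereas $\vartheta(T_n)\le0$ at $\lambda_0$. At some $\lambda_1\in(0,\lambda_0)$ it has $\vartheta(T_n)=\pi$. It is then a Floquet solution with a negative multiplier, which equals $-1$ because the solution is even. For $n=2$, we take $\lambda=\lambda_1$.

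For $n\ge3$, note that $\operatorname{tr}M(\lambda_1)=-2$, while the invariant cone gives $\operatorname{tr}M(\lambda_0)\ge2$. At some intermediate $\lambda$, we have $\operatorname{tr}M=2\cos(2\pi/n)$, and thus $M^n=I$ and $I+M+\dots+M^{n-1}=0$.

In both cases, the even solution is $2T$-periodic and has zero mean. It satisfies the no-flux conditions and does not feel the global coupling. It therefore solves Eq. (16) with $\lambda>0$.

**Half a homoclinic orbit.** Consider the limit profile on $[0,\infty)$. By Eq. (10), $q_0(\infty,\lambda)>0$ for all $\lambda\in[0,\lambda_0]$. There is thus a decaying solution, continuous in $\lambda$, with $\vartheta(\infty)\in(0,\pi/2)$.

At $\lambda=0$, this solution is $\pm\varphi'$ and has $\vartheta(0)=-\pi/2$. At $\lambda_0$, it has $\vartheta(0)>0$. Hence $\vartheta(0)=0$ for some $\lambda_1>0$. This is an isolated no-flux eigenvalue of the half-line problem, with an exponentially decaying eigenfunction.

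Take a small circle around $\lambda_1$ in the resolvent set of that problem and in $\operatorname{Re}\lambda>0$. Write the full linearization as $\mathcal A=g^{-1}\mathcal L+K\langle\cdot\rangle$, and use Step 2 of Appendix C with $\Pi=0$. If $(\lambda-\mathcal A)\chi=f$, then

$$\big[I-(\lambda-g^{-1}J)^{-1}K+o(1)\big]\langle\chi\rangle=\langle Rf\rangle=O(T^{-1/2})\|f\|,$$

where $J$ is the Jacobian on the plateau. In the limit, $g^{-1}J+K$ is the linearization of a single oscillator on its limit cycle, with eigenvalues $0$ and $-2S$. The bracket is therefore invertible. It follows that $\|\chi\|\le C\|f\|$ on the circle, uniformly for large $T$.

If $\mathcal A$ had no eigenvalue inside the circle, the maximum principle would give the same bound at $\lambda_1$. However, the cut-off half-line eigenfunction $\chi$ has mean $O(1/T)$, so $\|(\lambda_1-\mathcal A)\chi\|\to0$ while $\|\chi\|$ stays away from zero. Hence $\mathcal A$ has an eigenvalue with positive real part. ∎
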